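\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\comp}[1]{\overline{#1}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Characterization of\\ Principal Minor Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Ghosh, Gurjar and Raj proved that two irreducible $n\times n$
matrices over a field have the same principal minors exactly when fewer than
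$2n$ cut-transpose operations turn one into the other, up to diagonal
similarity and transposition. Their proof depends on Loewy's theorem for
matrices without cuts. We give a short proof from first principles, in which
one derivative of the inverse matrix reduces the problem to a question about
a graph with red and blue edges. The proof lowers the number of operations to
$n-2$.

As consequences, we recover Loewy's theorem and a deterministic
polynomial-time test for equality of all principal minors.
\end{abstract}

\section{Introduction}

The \emph{principal minors} of an $n\times n$ matrix $A$ are the determinants
of the submatrices $A[S,S]$, where $S\subseteq\{1,\dots,n\}$. They do not
determine the matrix. Matrices $A$ and $B$ with $\det A[S,S]=\det B[S,S]$ for
every $S$ are called \emph{principal minor equivalent (PME)}. This paper
revisits two questions that were settled by Chatterjee, Ghosh, Gurjar and
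Raj~\cite{CGGR}.
\begin{description}
\item[Question 1 (characterization).] Which operations lead from a matrix to
all the matrices PME to it?
\item[Question 2 (efficient algorithm).] How can PME be decided without
computing all $2^n$ minors?
\end{description}

Two such operations are evident: transposition, and conjugation by an
invertible diagonal matrix $D$. If $B=DAD^{-1}$, then $A$ and $B$ are
\emph{diagonally similar}. If $A$ is diagonally similar to one of $B$ and
$B^T$, then $A$ and $B$ are \emph{diagonally equivalent}. Both questions
reduce easily (see Section~\ref{sec:algorithm}) to \emph{irreducible}
matrices, those with $A[S,\comp S]\ne0$ for every nonempty proper subset $S$
of the indices.

For an irreducible symmetric matrix, the evident operations suffice, by a
result of Engel and Schneider~\cite{ES80}. In general the obstruction is a
\emph{cut}: a set $X$ with $2\le|X|\le n-2$ for which $A[X,\comp X]$ and
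$A[\comp X,X]$ both have rank at most one. Building on work with
Hartfiel~\cite{HL84}, Loewy~\cite{Loewy86} proved, in a paper of some forty
pages, that an irreducible matrix without cuts is diagonally equivalent to
every matrix PME to it.

\paragraph{The cut-transpose operation.}
A cut $X$ allows a further operation, found by Al Ahmadieh~\cite{Ahm23}. With
the indices of $X$ listed first, it is
\begin{equation}\label{eq:ct}
A=\begin{pmatrix}A[X]&pq^T\\ uv^T&A[\comp X]\end{pmatrix}
\quad\longmapsto\quad
\ct(A,X)=\begin{pmatrix}A[X]&pu^T\\ qv^T&A[\comp X]^T\end{pmatrix}.
\end{equation}
A particular scaling of the column vectors $p,q,u,v$ is fixed in~\cite{CGGR}.
Everything below is valid for any scaling. The main theorem of~\cite{CGGR} is
the following statement, with the bound $k<2n$.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and let $A,B\in\F^{n\times n}$ be irreducible. Then $A$
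and $B$ are PME if and only if there are matrices $A=A_0,A_1,\dots,A_k$, with
$k\le\max(n-2,0)$, such that
\[
A_{i+1}=\ct(A_i,X_i)\ \text{ for a cut $X_i$ of $A_i$}\qquad(0\le i<k)
\]
and $A_k$ is diagonally equivalent to $B$.
\end{theorem}

The proof in~\cite{CGGR} takes Loewy's theorem as given. It then treats
$4\times4$ matrices by a case analysis, compares the minimal cuts of $A$ with
the cuts of $B$, decomposes along a common cut, and lifts cut sequences from
the pieces. We know of no other proof. The later work of Aravind et
al.~\cite{ACGGRS} uses both Loewy's theorem and results of~\cite{CGGR}. The
combinatorial argument of Mantelos~\cite{Man26} assumes that no $2\times2$
minor on four distinct indices vanishes, which excludes cuts.

Our proof uses none of these steps and quotes nothing beyond basic linear
algebra. Loewy's theorem comes out as a special case. The same argument, run
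at a suitable numerical point, also reproves the answer of~\cite{CGGR} to
Question~2, without the submodular minimization used there.

\begin{theorem}\label{thm:algorithm}
Over any field, one can decide in deterministic polynomial time whether two
given matrices are PME and, if they are, find sequences as in
Theorem~\ref{thm:main} for their corresponding irreducible blocks.
\end{theorem}

\subsection{Proof overview}

\paragraph{From a matrix to its table.}
Let $Z$ be a diagonal matrix of indeterminates and let $R=(A+Z)^{-1}$. We
replace $A$ by the \emph{table} of ratios $a_{ij}=R_{ij}/(R_{in}R_{nj})$,
where $i,j<n$. A \emph{module} of the table is a set of indices that all look
alike from outside the set. Transposing the table inside a module amounts to
a cut-transpose of $A$.

\paragraph{One derivative.}
The principal minors determine every unordered pair $\{a_{ij},a_{ji}\}$. So
the tables of two PME matrices differ only in that some pairs are swapped. We
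color those pairs red. Since the entries are functions, an equality between
two of them can be differentiated. This shows that, for fixed $k$, the product
$(a_{ik}-a_{ij})(a_{kj}-a_{ij})$ depends only on $a_{ij}$, and in the same way
in both tables. We need no further information about principal minors.

\paragraph{Splitting a red component.}
It follows at once that each component of the red graph is a module. If
transposing a component does not split it, we show that it consists of blocks
which both tables order linearly. It can then be split by one step of
selection sort. There are $n-1$ vertices, so at most $n-2$ splits occur.

For example, let $A$ and $B$ be the adjacency matrices of the directed cycles
$(6,1,2,3,4,5)$ and $(6,3,5,1,4,2)$, which are used in~\cite{CGGR} to show
that PME matrices need not share a cut. Off the diagonal their tables take
just two values, according to whether $i$ comes before or after $j$ in these
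lists. Our procedure gives
\[
\underline{123}45\ \to\ 3\underline{2145}\ \to\ 35\underline{41}2\ \to\ 35142 .
\]

\paragraph{Origin of the ingredients.}
Section~\ref{sec:prelim} consists of facts that are known in essence, and we
include their short proofs. The use of $(A+Z)^{-1}$ and
Lemma~\ref{lem:irreducible} go back to Hartfiel and Loewy~\cite{HL84}.
Identity~\eqref{eq:derivative}, written for the adjugate, is central to the
work of Al Ahmadieh and Vinzant~\cite{AV22}. The two parts of
Lemma~\ref{lem:ct} correspond to lemmas in~\cite{Ahm23} and~\cite{CGGR}.

Normalizing one row and column to turn cuts into modules, and then comparing
the pairs on which two matrices agree or differ, is the method of
Boussa\"iri and Chergui~\cite{BC15,BC16} for skew-symmetric matrices. It is
the closest precedent for our approach. Reversal of modules comes from
Gallai~\cite{Gallai67} and from Boussa\"iri, Ille, Lopez and
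Thomass\'e~\cite{BILT04}. The dichotomy for $3$-cycles behind
condition~(C1) below is also used in~\cite{Man26}. That minors of small order
suffice after a generic shift and inversion was shown in~\cite{ACGGRS}. Our
contribution is condition~(C2) and the argument that derives the whole theorem
from (C1) and~(C2).

\section{Notation and Preliminaries}\label{sec:prelim}

The case $n=1$ of both theorems is trivial, so let $n\ge2$. Write
$[n]=\{1,\dots,n\}$, $V=[n-1]$, $\comp S=[n]\setminus S$ and $A[S]=A[S,S]$.
Let $Z=\diag(z_1,\dots,z_n)$, where the $z_i$ are indeterminates. For
$A\in\F^{n\times n}$ put $f_A=\det(A+Z)$, and call $R=(A+Z)^{-1}$ the
\emph{resolvent} of $A$. Let $\partial_k$ be the formal derivative with
respect to $z_k$ on $\F(z_1,\dots,z_n)$. Differentiating $R(A+Z)=I$ gives, in
any characteristic,
\begin{equation}\label{eq:derivative}
\partial_kR_{ij}=-R_{ik}R_{kj}\qquad(i,j,k\in[n]).
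\end{equation}

\subsection{Principal minor equivalence}

The coefficients of $f_A$ are the principal minors of $A$. Hence $A$ and $B$
are PME if and only if $f_A=f_B$.

\begin{lemma}\label{lem:invariants}
For all $i,j,k\in[n]$, the polynomial $f_A$ determines
\[
R_{ii},\qquad R_{ij}R_{ji},\qquad R_{ij}R_{jk}R_{ki}+R_{ik}R_{kj}R_{ji}.
\]
\end{lemma}
\begin{proof}
By Cramer's rule, $R_{ii}=\partial_if_A/f_A$. By~\eqref{eq:derivative}, the
other two expressions are $-\partial_jR_{ii}$ and $\partial_k\partial_jR_{ii}$.
\end{proof}

\subsection{Irreducible matrices}

\begin{lemma}\label{lem:rank}
For every $S\subseteq[n]$, $\rank A[\comp S,S]=\rank R[\comp S,S]$.
\end{lemma}
\begin{proof}
The kernel of $A[\comp S,S]$ can be identified with the space of vectors $x$
such that $x$ and $(A+Z)x$ are both supported on $S$. Multiplication by $A+Z$
maps this space bijectively onto the space of vectors $y$ such that $y$ and
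$Ry$ are both supported on $S$, that is, onto the kernel of $R[\comp S,S]$.
\end{proof}

\begin{lemma}\label{lem:irreducible}
A matrix is irreducible if and only if its resolvent has no zero entry.
Consequently, a matrix PME to an irreducible matrix is irreducible.
\end{lemma}
\begin{proof}
If $A$ is reducible, then $R$ has a zero block by Lemma~\ref{lem:rank}.
Conversely, suppose that row $i$ of $R$ contains a zero. Then
$S=\{k:R_{ik}\ne0\}$ is a nonempty proper subset of $[n]$. For $k\in S$ and
$j\notin S$, we have $0=\partial_kR_{ij}=-R_{ik}R_{kj}$, so $R_{kj}=0$. Thus
$R[S,\comp S]=0$, and $A[S,\comp S]=0$ by Lemma~\ref{lem:rank}. The last
assertion holds because $f_A$ determines all the products $R_{ij}R_{ji}$.
\end{proof}

\subsection{Tables and diagonal similarity}

\begin{definition}[Table]
The \emph{table} of an irreducible matrix $A$ is the $V\times V$ matrix $a$
with entries
\[
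a_{ij}=\frac{R_{ij}}{R_{in}R_{nj}}.
\]
\end{definition}
Note that the table of $A^T$ is $a^T$. For a second irreducible matrix $B$, we
denote the resolvent by $R'$ and the table by $b$. If $A$ and $B$ are PME,
Lemma~\ref{lem:invariants} gives
\begin{equation}\label{eq:border}
R_{ii}=R'_{ii}\quad\text{and}\quad R_{in}R_{ni}=R'_{in}R'_{ni}
\qquad(i\in[n]).
\end{equation}

\begin{lemma}\label{lem:similar}
Let $A$ and $B$ be irreducible. If~\eqref{eq:border} holds and $a_{ij}=b_{ij}$
for all distinct $i,j\in V$, then $A$ and $B$ are diagonally similar over $\F$.
\end{lemma}
\begin{proof}
Put $d_i=R'_{in}/R_{in}=R_{ni}/R'_{ni}$, so that $d_n=1$, and let
$D=\diag(d_1,\dots,d_n)$. Then $R'_{ij}=d_iR_{ij}/d_j$ for all $i,j\in[n]$.
Indeed, this follows from~\eqref{eq:border} if $i=j$ or $n\in\{i,j\}$, and from
$a_{ij}=b_{ij}$ otherwise. Inverting $R'=DRD^{-1}$ and subtracting $Z$ gives
$B=DAD^{-1}$. In particular $d_i/d_j\in\F$ whenever $A_{ij}\ne0$. Since $A$ is
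irreducible and $d_n=1$, every $d_i$ lies in $\F$.
\end{proof}

\subsection{Modules and the cut-transpose operation}

\begin{definition}[Module and reversal]
A set $Y$ of indices of a square matrix $a$ is a \emph{module} of $a$ if
$a_{ik}=a_{jk}$ and $a_{ki}=a_{kj}$ for all $i,j\in Y$ and all indices
$k\notin Y$. To \emph{reverse} $Y$ is to transpose the submatrix $a[Y]$ and
keep all other entries.
\end{definition}

\begin{lemma}\label{lem:module}
Let $A$ be irreducible and let $Y$ be a module of its table, with
$2\le|Y|\le n-2$. Then $\comp Y$ is a cut of $A$.
\end{lemma}
\begin{proof}
For $i\in Y$ and $k\in V\setminus Y$ we have $R_{ik}=R_{in}\cdot a_{ik}R_{nk}$,
where $a_{ik}R_{nk}$ does not depend on $i$. So all columns of $R[Y,\comp Y]$
are multiples of column $n$. Likewise, all rows of $R[\comp Y,Y]$ are multiples
of row $n$. Now apply Lemma~\ref{lem:rank}.
\end{proof}

\begin{lemma}\label{lem:ct}
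Let $X$ be a cut of an irreducible matrix $A$.
\begin{enumerate}
\item The matrix $\ct(A,X)$ is PME to $A$, and hence irreducible.
\item If $n\in X$, then the table of $\ct(A,X)$ is obtained from that of $A$ by
reversing $\comp X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the notation of~\eqref{eq:ct}, let $M=(A+Z)[X]$ and $N=(A+Z)[\comp X]$,
and set
\begin{gather*}
\hat p=M^{-1}p,\qquad \hat v^T=v^TM^{-1},\qquad
\hat u=N^{-1}u,\qquad \hat q^T=q^TN^{-1},\\
\sigma=v^TM^{-1}p,\qquad \tau=q^TN^{-1}u,\qquad \delta=1-\sigma\tau.
\end{gather*}
Taking a Schur complement, $f_A=\det M\det(N-\sigma uq^T)=\delta\det M\det N$.
In particular $\delta\ne0$, and multiplication by $A+Z$ confirms that
\[
R=\begin{pmatrix}M^{-1}&0\\0&N^{-1}\end{pmatrix}
+\frac1\delta
\begin{pmatrix}\tau\,\hat p\hat v^T&-\hat p\hat q^T\\
-\hat u\hat v^T&\sigma\,\hat u\hat q^T\end{pmatrix}.
\]
The cut-transpose replaces $N$ by $N^T$ and exchanges $q$ with $u$. It
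therefore exchanges $\hat q$ with $\hat u$, and fixes
$\hat p,\hat v,\sigma,\tau,\delta$. So it fixes $f_A$, which proves the first
part. It also fixes $R[X]$ and transposes $R[\comp X]$.

Now let $n\in X$. Entries of the table with both indices in $X$ depend only on
$R[X]$. For $i\in X\cap V$ and $j,k\in\comp X$, the other entries are
\[
a_{ij}=\frac{\hat p_i}{\hat p_nR_{in}},\qquad
a_{ji}=\frac{\hat v_i}{\hat v_nR_{ni}},\qquad
a_{jk}=\frac{\delta^2}{\hat p_n\hat v_n}\cdot\frac{R_{jk}}{\hat u_j\hat q_k}.
\]
The cut-transpose fixes the first two and turns the third into $a_{kj}$.
\end{proof}

\section{Characterization of Principal Minor Equivalence}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We begin by isolating the two
properties of tables that the proof needs.

\begin{definition}[Compatibility]
Two $V\times V$ matrices $a,b$ over a field $\K$ are \emph{compatible} if the
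following hold.
\begin{description}
\item[(C1)] $\{a_{ij},a_{ji}\}=\{b_{ij},b_{ji}\}$ for all $i,j\in V$.
\item[(C2)] For each $k\in V$ there is a function $\theta_k:\K\to\K$ such that
\[
(c_{ik}-c_{ij})(c_{kj}-c_{ij})=\theta_k(c_{ij})
\qquad\text{for all }c\in\{a,b\}\text{ and }i,j\in V.
\]
\end{description}
\end{definition}
Both conditions are preserved when $a$ or $b$ is transposed.

\begin{lemma}\label{lem:compatible}
The tables of two irreducible PME matrices are compatible.
\end{lemma}
\begin{proof}
Put $w_i=R_{in}R_{ni}$. By Lemma~\ref{lem:invariants}, the $w_i$ are the same
for both matrices, and so are
\[
a_{ij}a_{ji}=\frac{R_{ij}R_{ji}}{w_iw_j}
\qquad\text{and}\qquad
a_{ij}+a_{ji}=\frac{R_{ij}R_{jn}R_{ni}+R_{in}R_{nj}R_{ji}}{w_iw_j}.
\]
An unordered pair of field elements is determined by its sum and product,
which gives (C1). Next, by~\eqref{eq:derivative},
\[
\partial_ka_{ij}
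=-\frac{R_{ik}R_{kj}}{R_{in}R_{nj}}
+a_{ij}\frac{R_{ik}R_{kn}}{R_{in}}+a_{ij}\frac{R_{nk}R_{kj}}{R_{nj}}
=w_k\,(-a_{ik}a_{kj}+a_{ij}a_{ik}+a_{ij}a_{kj}).
\]
Equivalently,
\begin{equation}\label{eq:key}
(a_{ik}-a_{ij})(a_{kj}-a_{ij})=a_{ij}^2-\frac{\partial_ka_{ij}}{w_k}.
\end{equation}
The same holds for $b$. So (C2) holds with
$\theta_k(x)=x^2-(\partial_kx)/w_k$.
\end{proof}

For the next three lemmas, let $a$ and $b$ be any compatible matrices. In the
complete graph on $V$, give the edge $ij$ the \emph{label} $\{a_{ij},a_{ji}\}$.
If the label has two elements, color the edge \emph{blue} when $a_{ij}=b_{ij}$
and \emph{red} when $a_{ij}=b_{ji}$. Otherwise leave it uncolored. By (C1), the
edge $ij$ is red exactly when $a_{ij}\ne b_{ij}$. Replacing $b$ by $b^T$
exchanges the two colors, so they play symmetric roles. Reversing a set $Y$ in
$a$ exchanges the colors inside $Y$. A \emph{red component} of a set
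$U\subseteq V$ is a connected component of the red graph induced on $U$,
possibly a single vertex.

\begin{lemma}\label{lem:triangle}
Let $i,j,k\in V$ be distinct.
\begin{enumerate}
\item If $ij$ is the only red edge, or the only blue edge, of the triangle
$ijk$, then $a_{ik}=a_{jk}$ and $a_{ki}=a_{kj}$. In particular, the other two
edges have the same label.
\item If $c\in\{a,b\}$ and $c_{ij}$ belongs to the label of some edge at $k$,
then $c_{ij}\in\{c_{ik},c_{kj}\}$.
\end{enumerate}
Moreover, every red component of a set $U\subseteq V$ is a module of $a[U]$.
\end{lemma}
\begin{proof}
(1) By symmetry, let $ij$ be the only red edge. Then $a_{ik}=b_{ik}$ and
$a_{jk}=b_{jk}$, so (C2) gives
\[
(a_{ij}-a_{ik})(a_{jk}-a_{ik})=\theta_j(a_{ik})
=(b_{ij}-a_{ik})(a_{jk}-a_{ik}).
\]
As $a_{ij}\ne b_{ij}$, this forces $a_{jk}=a_{ik}$. Transposing both $a$ and
$b$ gives $a_{kj}=a_{ki}$.

(2) The value $c_{ij}$ equals $a_{k\ell}$ or $a_{\ell k}$ for some $\ell$.
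Applying (C2) to that entry gives $\theta_k(c_{ij})=0$. Hence
$(c_{ik}-c_{ij})(c_{kj}-c_{ij})=0$.

For the last statement, fix $k\in U$ outside the component and apply (1) to
each red edge $ij$ of the component.
\end{proof}

Reversing a red component splits it, unless the blue graph on it is also
connected. The following lemma describes that case.

\begin{lemma}\label{lem:both}
Let $C\subseteq V$ with $|C|\ge2$, and suppose that the red and blue graphs on
$C$ are both connected. Then there is a nonempty $U\subsetneq C$ such that all
edges between $U$ and $C\setminus U$ have the same two-element label $\lambda$.
\end{lemma}
\begin{proof}
Let $U\subseteq C$ be a maximal set on which at least one of the two graphs is
disconnected. Any two vertices form such a set, so $U$ exists, and $U\ne C$.
By symmetry, assume that the red graph on $U$ is disconnected. For every
$t\in C\setminus U$, both graphs on $U\cup\{t\}$ are connected. Hence
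\begin{equation}\label{eq:neighbors}
\text{$t$ has a blue neighbor in $U$, and a red neighbor in each red component
of $U$.}
\end{equation}

Fix a blue edge $st_0$ with $s\in U$ and $t_0\in C\setminus U$, and let
$\lambda$ be its label. Let $P$ be the red component of $U$ containing $s$, and
let $Q=U\setminus P$. Any other red component $P'$ of $U$ contains a red
neighbor $j$ of $t_0$. Since $jt_0$ is the only red edge of the triangle
$sjt_0$, the edge $sj$ has label $\lambda$ by Lemma~\ref{lem:triangle}(1). So do
all edges between $P$ and $P'$, because these sets are modules of $a[U]$. Thus
every edge between $P$ and $Q$ has label $\lambda$ and, not being red, is blue.

Now take any $t\in C\setminus U$ and $i\in U$. By~\eqref{eq:neighbors}, $t$ has
a red neighbor $j$ in whichever of $P,Q$ does not contain $i$. The edge $ij$ is
blue with label $\lambda$. We show that $ti$ has label $\lambda$ too.

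\emph{Case I: $ti$ is not red.} Then $tj$ is the only red edge of the triangle
$tij$, so $ti$ has the same label as $ij$. By~\eqref{eq:neighbors}, this case
occurs for at least one $i$. Hence $t$ lies on an edge with label $\lambda$.

\emph{Case II: $ti$ is red.} Then $ij$ is the only blue edge of the triangle
$tij$, so $ti$ and $tj$ have a common label. Since $t$ lies on an edge with
label $\lambda=\{a_{ij},a_{ji}\}$, Lemma~\ref{lem:triangle}(2) gives
$a_{ij}\in\{a_{it},a_{tj}\}$ and $a_{ji}\in\{a_{jt},a_{ti}\}$. So the common
label is $\lambda$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $C$ be a red component of $V$ with $|C|\ge2$. Then $a$ has a module
$Y\subseteq C$ whose reversal increases the number of red components of $V$.
\end{lemma}
\begin{proof}
As $C$ is a module of $a$, every module of $a[C]$ is a module of $a$. So it
suffices to find a module $Y$ of $a[C]$ whose reversal disconnects the red
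graph on $C$. If the blue graph on $C$ is disconnected, take $Y=C$.

Otherwise, let $\lambda=\{\alpha,\beta\}$ be given by Lemma~\ref{lem:both}.
Every vertex of $C$ lies on an edge with this label. For $c\in\{a,b\}$ and
$i,j\in C$, write $i<_cj$ if $(c_{ij},c_{ji})=(\alpha,\beta)$. If
$i<_cj<_ck$, then Lemma~\ref{lem:triangle}(2) gives
\[
\alpha=c_{ij}\in\{c_{ik},c_{kj}\}=\{c_{ik},\beta\}
\qquad\text{and}\qquad
\beta=c_{ji}\in\{c_{jk},c_{ki}\}=\{\alpha,c_{ki}\},
\]
so $i<_ck$. Thus $<_a$ and $<_b$ are strict partial orders on $C$. In both, the
incomparable pairs are the edges whose label is not $\lambda$. By
Lemma~\ref{lem:both} these edges form a disconnected graph on $C$. Call its
components \emph{blocks}.

A vertex outside a block is comparable to all of its members, and by
transitivity it cannot lie between two incomparable ones. So it is below the
whole block or above the whole block. Hence each of $<_a$ and $<_b$ orders the
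blocks linearly.

Let $L$ be the lowest block for $<_b$. Let $Y$ be the union of $L$ and the
blocks below $L$ for $<_a$. Then $i<_aj$ for all $i\in Y$ and
$j\in C\setminus Y$, so $Y$ is a module of $a[C]$. After $Y$ is reversed, $L$
is the lowest block in both orders. Then no red edge joins $L$ to the nonempty
set $C\setminus L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the sequence exists, then $A$ and $B$ are PME by Lemma~\ref{lem:ct}(1).

Conversely, let $A$ and $B$ be PME. Their tables are compatible by
Lemma~\ref{lem:compatible}. If the blue graph on $V$ is disconnected, replace
$B$ by $B^T$, which exchanges the colors and does not affect the claim. Now the
red graph on $V$ is connected only if the blue graph is too.

As long as there is a red edge, take the module $Y$ given by
Lemma~\ref{lem:split}. Its reversal changes the table, so $|Y|\ge2$. Also
$Y\ne V$. Indeed, $Y=V$ would require the red graph on $V$ to be connected,
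which can happen only at the first step. The blue graph is then connected as
well, and reversing $V$ creates no new red component. So $2\le|Y|\le n-2$, and
$\comp Y$ is a cut by Lemma~\ref{lem:module}. Replace $A$ by $\ct(A,\comp Y)$.
By Lemma~\ref{lem:ct}, this reverses $Y$ in the table, and the new matrix is
again irreducible and PME to $B$. So the step can be repeated.

The number of red components lies between $1$ and $n-1$ and grows at every
step. After at most $n-2$ steps no red edge is left, and the current matrix is
diagonally similar to $B$ by Lemma~\ref{lem:similar}.
\end{proof}

\begin{remark}
Let $A$ be irreducible with no cut (the latter is automatic for $n\le3$). Any
$B$ that is PME to $A$ is irreducible by Lemma~\ref{lem:irreducible}, and
Theorem~\ref{thm:main} must hold with $k=0$. This recovers
\cite[Theorem~1]{Loewy86} and \cite[Theorem~3]{HL84}.
\end{remark}

\begin{remark}
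The bound $n-2$ is attained for $n=5$. The adjacency matrices of the directed
cycles $(1,2,3,4,5)$ and $(1,3,5,2,4)$ are PME, and the cycles have no
undirected edge in common. A cut of a weighted directed cycle is a path, and a
cut-transpose produces another such cycle, changing at most two undirected
edges. So three operations are needed.
\end{remark}

\section{Algorithm for Testing Principal Minor Equivalence}\label{sec:algorithm}

In this section we prove Theorem~\ref{thm:algorithm}, counting field operations
at unit cost. The irreducible blocks of $A$ are its maximal irreducible
principal submatrices. They are indexed by the strongly connected components of
the digraph of nonzero entries, and $f_A$ is the product of their polynomials.
Corresponding principal submatrices of PME matrices are PME. Hence, by
Lemma~\ref{lem:irreducible}, two matrices are PME if and only if their
irreducible blocks have the same index sets and corresponding blocks are PME.
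So assume that $A$ and $B$ are irreducible.

The entries of the tables may be too large to write down, so we evaluate them
at a point. The proof above differentiates an equality only once, and it is
enough to find a point where that remains legitimate.

Form a list $\mathcal G$ of polynomials as follows. Start with $f_A$, $f_B$ and
the entries of the adjugates of $A+Z$ and $B+Z$. Each entry of $a$ or $b$ is a
quotient $g/h$, where $g$ and $h$ are products of two of these polynomials. For
any two entries $g/h$ and $g'/h'$, from the same or from different tables,
append $gh'-g'h$. The list has $O(n^4)$ members. Each has degree at most $4$ in
every variable and can be evaluated in polynomial time. Fix a set $T$ of
$4|\mathcal G|+1$ field elements. If $\F$ is too small, take them from an
extension of polynomial size, found by exhaustive search.

\begin{claim}\label{cl:point}
In polynomial time one can find $\xi\in T^n$ such that $f_A(\xi)f_B(\xi)\ne0$
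and, for all $g\in\mathcal G$ and $k\in[n]$, $g(\xi)=0$ implies
$(\partial_kg)(\xi)=0$.
\end{claim}
\begin{proof}
Start from a point $(t,\dots,t)$ at which $f_Af_B$ is nonzero. This excludes at
most $2n$ values $t\in T$. While possible, change one coordinate within $T$ so
that the members of $\mathcal G$ that vanish form a proper subset of those that
vanished before. After at most $|\mathcal G|$ changes we stop at a point $\xi$.

Suppose that $g(\xi)=0$ and $(\partial_kg)(\xi)\ne0$. On the line through $\xi$
in direction $k$, both $g$ and the members not vanishing at $\xi$ restrict to
nonzero polynomials. Together they have fewer than $|T|$ roots, so another
change is possible, a contradiction.
\end{proof}

Lemmas~\ref{lem:rank}, \ref{lem:similar} and~\ref{lem:module} involve no
derivatives, and their proofs apply verbatim with $\diag(\xi)$ in place of $Z$.
Claim~\ref{cl:point} gives two more facts.
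\begin{enumerate}
\item[(a)] \emph{The matrices $R(\xi)$ and $R'(\xi)$ have no zero entry.} If an
entry vanishes at $\xi$, so do its first derivatives, and this is all that the
proof of Lemma~\ref{lem:irreducible} uses. In particular, $a(\xi)$ and $b(\xi)$
are defined.
\item[(b)] \emph{If $A$ and $B$ are PME, then $a(\xi)$ and $b(\xi)$ are
compatible.} Condition (C1) survives evaluation. Two entries with the same value
at $\xi$ have the same first derivatives there, so (C2) follows by
evaluating~\eqref{eq:key}.
\end{enumerate}
Both facts persist, with the same $\xi$, when $B$ is transposed or $A$ is
replaced by $\ct(A,X)$ with $n\in X$. These operations fix $f_A$, $f_B$ and the
quantities in Lemma~\ref{lem:invariants}, and they only permute the entries of
the tables.

\paragraph{The algorithm.}
\begin{enumerate}
\item Compute $\xi$, $a(\xi)$ and $b(\xi)$. Answer ``No'' if~\eqref{eq:border}
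fails at $\xi$ or if the evaluated tables are not compatible.
\item If the blue graph of the evaluated tables is disconnected, transpose $B$
and $b(\xi)$.
\item While there is a red edge, find $Y$ as in Lemma~\ref{lem:split}, reverse
it in $a(\xi)$, and record $\comp Y$. Answer ``No'' if the tables cease to be
compatible.
\item Output the recorded sets.
\end{enumerate}

\paragraph{Correctness.}
By Lemma~\ref{lem:module}, applied at $\xi$ as in the proof of
Theorem~\ref{thm:main}, each recorded set is a cut of the current matrix. By
Lemma~\ref{lem:ct}, the reversal yields the evaluated table of its
cut-transpose. If $A$ and $B$ are PME, then by~\eqref{eq:border} and~(b) the
algorithm never answers ``No''. If it reaches Step~4, then
Lemma~\ref{lem:similar} at $\xi$ shows that the last matrix is diagonally
equivalent to $B$. So $A$ and $B$ are PME, and the output is the required
sequence.

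\paragraph{Time complexity.}
There are at most $n-2$ rounds. Compatibility is tested by comparing pairs of
entries. To find $Y$ we need only connected components and, in the second case
of Lemma~\ref{lem:split}, a two-element label whose edges, when deleted,
disconnect the complete graph on $C$. We find it by trying every label. This
completes the proof of Theorem~\ref{thm:algorithm}.

\begin{thebibliography}{CGGR25}

\bibitem[ACG$^+$26]{ACGGRS}
A.~Aravind, A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, and C.~Saha.
Learning read-once determinants and the principal minor assignment problem.
arXiv:2603.04255, 2026.

\bibitem[Ahm23]{Ahm23}
A.~Al Ahmadieh.
The fiber of the principal minor map.
arXiv:2309.00806, 2023.

\bibitem[AV22]{AV22}
A.~Al Ahmadieh and C.~Vinzant.
Determinantal representations and the image of the principal minor map.
arXiv:2205.05267, 2022.

\bibitem[BC15]{BC15}
A.~Boussa\"iri and B.~Chergui.
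Skew-symmetric matrices and their principal minors.
\emph{Linear Algebra Appl.}, 485:47--57, 2015. arXiv:1403.0095.

\bibitem[BC16]{BC16}
A.~Boussa\"iri and B.~Chergui.
A transformation that preserves principal minors of skew-symmetric matrices.
arXiv:1606.09081, 2016.

\bibitem[BILT04]{BILT04}
A.~Boussa\"iri, P.~Ille, G.~Lopez, and S.~Thomass\'e.
The $C_3$-structure of the tournaments.
\emph{Discrete Math.}, 277:29--43, 2004.

\bibitem[CGGR25]{CGGR}
A.~Chatterjee, S.~Ghosh, R.~Gurjar, and R.~Raj.
Characterizing and testing principal minor equivalence of matrices.
In \emph{Proc.\ STOC}, 2025. arXiv:2410.01961.

\bibitem[ES80]{ES80}
G.~M. Engel and H.~Schneider.
Matrices diagonally similar to a symmetric matrix.
\emph{Linear Algebra Appl.}, 29:131--138, 1980.

\bibitem[Gal67]{Gallai67}
T.~Gallai.
Transitiv orientierbare Graphen.
\emph{Acta Math.\ Acad.\ Sci.\ Hungar.}, 18:25--66, 1967.

\bibitem[HL84]{HL84}
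D.~J. Hartfiel and R.~Loewy.
On matrices having equal corresponding principal minors.
\emph{Linear Algebra Appl.}, 58:147--167, 1984.

\bibitem[Loe86]{Loewy86}
R.~Loewy.
Principal minors and diagonal similarity of matrices.
\emph{Linear Algebra Appl.}, 78:23--64, 1986.

\bibitem[Man26]{Man26}
H.~Sapranidis Mantelos.
A structural characterization of determinantally equivalent functions.
arXiv:2604.03934, 2026.

\end{thebibliography}

\end{document}
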